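# The sharp degree of the polynomial remainder in smooth sums of ridge functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\in C^s(\mathbb R^n)$ be a sum of $k$ arbitrary ridge functions whose directions span a space of dimension $r$. We prove that $f$ is a sum of $C^s$ ridge functions with the same directions and a polynomial of degree at most $\lfloor (k-r)/2\rfloor$. No polynomial is needed if $r\le2$ or $k\le r+3$. For every other pair $(k,r)$ the degree bound is attained. No polynomial is needed for algebraic or generic directions either. We also show that $(n-1)(2d-1)+1$ fixed directions suffice to write every polynomial of degree $d$ in $n$ variables as a sum of arbitrary ridge functions. In $\mathbb R^3$ the least possible number of directions is exactly $3d$.

## 1. Introduction

A *direction set* is a finite set $A\subset\mathbb R^n$ of nonzero, pairwise linearly independent vectors. We write $k=|A|$ and call $r=\dim\operatorname{span}A$ its rank. Let $\mathcal R(A)$ be the space of all functions
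$$f(x)=\sum_{a\in A}f_a(a\cdot x),$$
where the $f_a:\mathbb R\to\mathbb R$ are arbitrary. Let $s\in\{0,1,\dots,\infty\}$. Buhmann and Pinkus [5] and Pinkus [9, p. 14] asked whether every $f\in C^s(\mathbb R^n)\cap\mathcal R(A)$ has such a representation with all $f_a\in C^s(\mathbb R)$.

### Previous results

Aliev and Ismailov [4, Theorems 4.1, 4.2 and Remark 3] proved that every such $f$ can be written as
$$f(x)=\sum_{a\in A}g_a(a\cdot x)+P(x),\qquad g_a\in C^s(\mathbb R),\tag{1}$$
where $P$ is a polynomial of degree at most $k-1$. Aliev and Isgandarli [2] gave another proof. The best previous degree bound that I know of is
$$\deg P\le k-r+1,$$
obtained in [4, Remark 2] using [3]. One can take $P=0$ if $k\le r+1$ (Kuleshov [7], extending [3]), if $n=2$ [4], or if the directions are rational in some basis [4].

Recently Aliev [1] answered the question negatively. For seven directions $(1,t_i,t_i^2)$ with algebraically independent $t_i$, he exhibited a quadratic monomial in $\mathcal R(A)$ that has no smooth representation. This gives the lower bound $2$ for the worst-case degree of $P$, against the upper bound $k-r+1$.

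### New results

Our main theorem determines the worst-case degree for all $k$ and $r$.

**Theorem 1.** *Let $A\subset\mathbb R^n$ be a direction set of size $k$ and rank $r$.*

*(a) Every $f\in C^s(\mathbb R^n)\cap\mathcal R(A)$ has a representation (1) with*
$$\deg P\le\left\lfloor\frac{k-r}{2}\right\rfloor .$$

*(b) If $r\le 2$ or $k\le r+3$, one can take $P=0$.*

*(c) Whenever $3\le r\le n$ and $k\ge r+4$, there are a direction set $A$ with these parameters and a monomial $f\in\mathcal R(A)$ such that $\deg P\ge\lfloor (k-r)/2\rfloor$ in every representation (1), even with merely continuous $g_a$.*

In particular, the Buhmann–Pinkus question has a positive answer for at most six directions in any dimension. So Aliev's example has the least possible number of directions.

**Theorem 2.** *One can take $P=0$ in (1) in each of the following cases.*

*(a) All coordinates of the directions are algebraic numbers.*

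*(b) The $k$-tuple of directions lies outside the zero set of a certain nonzero polynomial on $(\mathbb R^n)^k$, which depends only on $n$ and $k$.*

We number coordinates from $0$, and put
$$\gamma_n(t)=(1,t,\dots,t^{n-1}),\qquad \Box=\partial_0\partial_2-\partial_1^2 .$$
For the direction sets behind Theorem 1(c), we find all representable polynomials.

**Theorem 3.** *Let $t_1,\dots,t_k\in\mathbb R$ be algebraically independent over $\mathbb Q$, and let $A=\{\gamma_3(t_i)\}$. Let $P$ be a form of degree $d\ge1$ on $\mathbb R^3$, and put $m=\lceil k/2\rceil-d$. If $m\ge1$, then*
$$P\in\mathcal R(A)\iff\Box^mP=0 .$$
*If $m\le0$, then $P\in\mathcal R(A)$ if and only if $P$ is a linear combination of the powers $(a\cdot x)^d$, $a\in A$.*

By comparison, every sum $f$ of continuous ridge functions with these directions satisfies $\Box f=0$.

Let $N(n,d)$ be the least size of a direction set $A\subset\mathbb R^n$ such that $\mathcal R(A)$ contains all polynomials of degree at most $d$. With continuous ridge functions, one needs at least $\binom{n+d-1}{d}$ directions.

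**Theorem 4.** *For $n\ge2$ and $d\ge1$,*
$$(n-1)d+1\le N(n,d)\le(n-1)(2d-1)+1 .$$
*Moreover, $N(3,d)=3d$.*

The monomial in [1] is itself a ridge function in another direction. The next corollary shows that changing the directions does not rescue the original question, and that the loss can be exponential.

**Corollary 5.** *The product $x_0x_1\cdots x_{n-1}$ is a sum of fewer than $2n^2$ arbitrary ridge functions. It is not a sum of fewer than $\binom n{\lfloor n/2\rfloor}$ continuous ridge functions, whatever their directions.*

The positive results rest on a duality over $\mathbb Q$ (Section 3) and on the splitting theorem of Lovitz and Petrov. The construction in Section 5 develops Aliev's idea of combining algebraically independent nodes with Lagrange interpolation. We replace his derivation by homomorphisms $\mathbb R\to\mathbb R[[\varepsilon]]$.

## 2. Preliminaries

Besides the existence of a representation (1), we use two published results. Write $\Delta_hf(y)=f(y+h)-f(y)$.

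**Fact A** (Fréchet, Mazur–Orlicz; see [6, §15.9]). *Suppose $f:\mathbb R\to\mathbb R$ satisfies $\Delta_h^{D+1}f=0$ for all $h$. Then $f(y)=\sum_{j=0}^DF_j(y,\dots,y)$, where $F_0$ is constant and $F_j:\mathbb R^j\to\mathbb R$ is symmetric and $\mathbb Q$-multilinear. If $f$ is also continuous, it is a polynomial.*

A finite family of nonzero vectors *splits* if it can be partitioned into two nonempty parts whose spans meet only in $0$.

**Fact B** (Lovitz–Petrov [8, Theorem 4]). *Let $m\ge2$. Let $\{v_{i,1}\otimes\dots\otimes v_{i,m}\}_i$ be a finite family of at least two nonzero product tensors over a field, and put $d_j=\dim\operatorname{span}\{v_{i,j}\}_i$. If the family does not split, its span has dimension at least $1+\sum_{j=1}^m(d_j-1)$.*

Let $H_d$ and $S_d$ be the spaces of real forms of degree $d$ in the variables $x$ and $\xi$, respectively. They are zero for $d<0$. The classical apolarity pairing
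$$\langle p,P\rangle=p(\partial)P=P(\partial)p\qquad(p\in S_d,\ P\in H_d)$$
is nondegenerate and satisfies $\langle p,(a\cdot x)^d\rangle=d!\,p(a)$. For $d\ge1$ put
$$V_d(A)=\operatorname{span}\{(a\cdot x)^d:a\in A\},\qquad W_d(A)=H_d\cap\mathcal R(A),$$
$$I_d(A)=\{p\in S_d:p|_A=0\}.$$
Then $I_d(A)^\perp=V_d(A)\subseteq W_d(A)$.

Call $A$ **$d$-tame** if $W_d(A)=V_d(A)$. This property is unchanged by rescaling the directions or by applying an invertible linear map. It is also unchanged if we regard $A$ as a subset of its span. Indeed, if $A\subset\mathbb R^r\times\{0\}$, the functions in $\mathcal R(A)$ depend only on the first $r$ coordinates.

Finally, put $q=\xi_0\xi_2-\xi_1^2$, so that $\Box=q(\partial)$. Modulo $q$, a ternary form of degree $d$ is a combination of the $2d+1$ monomials of degree at most one in $\xi_1$. At $\gamma_3(t)$ these take the values $1,t,\dots,t^{2d}$. Hence:
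$$\text{a ternary form of degree $d$ with more than $2d$ zeros on $\gamma_3(\mathbb R)$ is divisible by $q$.}\tag{2}$$

## 3. Which polynomials are sums of ridge functions?

For $d\ge1$, consider the $d$-fold tensor products **over $\mathbb Q$**
$$\Lambda_d=\mathbb R\otimes_{\mathbb Q}\dots\otimes_{\mathbb Q}\mathbb R,\qquad M_d=\mathbb R^n\otimes_{\mathbb Q}\dots\otimes_{\mathbb Q}\mathbb R^n .$$
Under factorwise multiplication, $\Lambda_d$ is a commutative ring and $M_d$ is a $\Lambda_d$-module. Define $\mathbb Q$-linear maps
$$\begin{aligned}
\mu&:\Lambda_d\to\mathbb R,& y_1\otimes\dots\otimes y_d&\mapsto y_1\cdots y_d,\\
E_a&:M_d\to\Lambda_d,& u_1\otimes\dots\otimes u_d&\mapsto(a\cdot u_1)\otimes\dots\otimes(a\cdot u_d),\\
\sigma&:M_d\to S_d,& u_1\otimes\dots\otimes u_d&\mapsto(u_1\cdot\xi)\cdots(u_d\cdot\xi).
\end{aligned}$$
The map $\mu$ is a surjective ring homomorphism, $E_a$ is $\Lambda_d$-linear, and $\sigma$ is surjective. For $c\in\Lambda_d$ and $T\in M_d$,
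$$\sigma(cT)=\mu(c)\sigma(T),\qquad\mu(E_aT)=\sigma(T)(a).\tag{3}$$
Put
$$K_d(A)=\bigcap_{a\in A}\ker E_a,\qquad J_d(A)=\sigma(K_d(A)).$$
By (3), $J_d(A)$ is a real subspace of $I_d(A)$. It can only shrink when $A$ is enlarged. For the empty set, $J_d(\varnothing)=I_d(\varnothing)=S_d$.

**Proposition 6.**

*(a) $W_d(A)=J_d(A)^\perp$. In particular, $A$ is $d$-tame if and only if $J_d(A)=I_d(A)$.*

*(b) If $P\in H_d$ is a sum of continuous ridge functions with directions in $A$, then $P\in V_d(A)$.*

*Proof.* We may assume $A\ne\varnothing$. Suppose $P\in H_d$ and $P(x)=\sum_af_a(a\cdot x)$.

Fix $a\in A$, and choose $u$ with $a\cdot u=1$. For each $b\in A\setminus\{a\}$, choose $u_b$ with $a\cdot u_b=1$ and $b\cdot u_b=0$. The operator $\Delta_{hu}^{d+1}\prod_{b\ne a}\Delta_{hu_b}$ annihilates $P$ and every summand other than $f_a(a\cdot x)$. Hence $\Delta_h^{d+k}f_a=0$ for all $h$.

If the $f_a$ are continuous, they are polynomials by Fact A. Taking homogeneous parts proves (b).

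In general, Fact A gives $f_a(y)=\sum_jF_{a,j}(y,\dots,y)$. Replace $x$ by $\lambda x$ with $\lambda\in\mathbb Q$, and compare coefficients of $\lambda^d$. This gives
$$P(x)=\sum_aF_{a,d}(a\cdot x,\dots,a\cdot x).$$
Regard $F_{a,d}$ as a $\mathbb Q$-linear map $\Lambda_d\to\mathbb R$. Applying $\Delta_{u_1}\cdots\Delta_{u_d}$, we obtain
$$\langle\sigma(T),P\rangle=d!\sum_aF_{a,d}(E_aT)$$
for $T=u_1\otimes\dots\otimes u_d$. By additivity this holds for all $T\in M_d$. Thus $P\in J_d(A)^\perp$.

Conversely, let $P\in J_d(A)^\perp$. The $\mathbb Q$-linear map $T\mapsto\langle\sigma(T),P\rangle$ vanishes on the kernel of $(E_a)_a:M_d\to\Lambda_d^A$. So it factors through the image of this map, and the factored map extends $\mathbb Q$-linearly to $\Lambda_d^A$. Hence there are $\mathbb Q$-linear maps $F_a:\Lambda_d\to\mathbb R$ with
$$\langle\sigma(T),P\rangle=\sum_aF_a(E_aT)\qquad(T\in M_d).$$
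Taking $T=x\otimes\dots\otimes x$ gives $d!\,P(x)=\sum_aF_a\big((a\cdot x)\otimes\dots\otimes(a\cdot x)\big)$. So $P\in\mathcal R(A)$. ∎

**Lemma 7.**

*(a) $J_1(A)=I_1(A)$. If $A\cup B$ is a direction set, then $J_d(A)J_{d'}(B)\subseteq J_{d+d'}(A\cup B)$. In particular, $J_d(A)S_{d'}\subseteq J_{d+d'}(A)$.*

*(b) Let $b\in A$. If $A\setminus\{b\}$ is $d$-tame and some form in $I_d(A\setminus\{b\})$ is nonzero at $b$, then $A$ is $d$-tame.*

*(c) If the powers $(a\cdot x)^d$, $a\in A$, are linearly independent or span $H_d$, then $A$ is $d$-tame. Every direction set of rank at most $2$ is $d$-tame for all $d$.*

*Proof.* (a) The first claim is immediate from the definitions. The second follows from $E_a(T\otimes U)=E_aT\otimes E_aU$ and $\sigma(T\otimes U)=\sigma(T)\sigma(U)$. For the third, take $B=\varnothing$.

(b) Let $p\in I_d(A)$. By hypothesis there are $T,U\in K_d(A\setminus\{b\})$ with $\sigma(T)=p$ and $\sigma(U)(b)=1$. Then
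$$T'=(E_bU)\,T-(E_bT)\,U\in K_d(A).$$
By (3), $\sigma(T')=p-p(b)\sigma(U)=p$.

(c) In the independent case, add the directions one at a time and use (b). The spanning case is trivial. In $\mathbb R^1$ and $\mathbb R^2$ one of these two cases always holds, by the Vandermonde determinant. ∎

**Lemma 8.** *Let $m\ge1$ and $d\ge2m$. If $A\subset\gamma_3(\mathbb R)$ and $|A|\le2d+2m$, then $q^mS_{d-2m}\subseteq J_d(A)$.*

*Proof.* Enlarging $A$, we may assume $|A|=2d+2m$.

First let $m=1$ and $d=2$, so that $A=\{\gamma_3(t_1),\dots,\gamma_3(t_6)\}$. In $\Lambda_2$ put $t_i'=t_i\otimes1$ and $t_i''=1\otimes t_i$. Define
$$B_1(X,Y)=\det\begin{pmatrix}1&X&Y&XY\\1&t_1'&t_1''&t_1't_1''\\1&t_2'&t_2''&t_2't_2''\\1&t_3'&t_3''&t_3't_3''\end{pmatrix}\in\Lambda_2[X,Y].$$
Define $B_2$ in the same way from $t_4,t_5,t_6$. Then $B_1B_2$ vanishes at all six pairs $(t_i',t_i'')$.

Apply $\mu$ to the coefficients of $B_j$, and subtract the third column of the determinant from the second. The result is $c_j(X-Y)$, where $c_j\ne0$ is a Vandermonde determinant up to sign.

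Write $B_1B_2=\sum_{j,l=0}^2c_{jl}X^jY^l$. With $e_0,e_1,e_2$ the standard basis, put $T=\sum_{j,l}c_{jl}\,(e_j\otimes e_l)\in M_2$. Then
$$E_{\gamma_3(t_i)}T=(B_1B_2)(t_i',t_i'')=0,\qquad\sigma(T)=c_1c_2(\xi_2\xi_0-2\xi_1^2+\xi_0\xi_2)=2c_1c_2\,q .$$
Hence $q\in J_2(A)$.

Now fix any $m$ and use induction on $d$. If $d=2m$, split the $6m$ points into $m$ groups of six and apply Lemma 7(a).

If $d>2m$, choose three points of $A$. They form a basis of $\mathbb R^3$; let $\ell_1,\ell_2,\ell_3\in S_1$ be the dual basis. Each $\ell_i$ vanishes at two of the three points, and the induction hypothesis applies to the remaining $2(d-1)+2m$ points of $A$. By Lemma 7(a), $\ell_iq^mS_{d-1-2m}\subseteq J_d(A)$. Summing over $i$ finishes the proof. ∎

## 4. The degree bound

**Proposition 9.** *If $k-r\le2d-1$, then $A$ is $d$-tame.*

*Proof.* By Lemma 7(a) we may assume $d\ge2$. Put $\nu(A)=k-r$. This is the dimension of the space of linear relations among the vectors of $A$. So $\nu$ is monotone under inclusion and superadditive on disjoint unions.

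Suppose $A$ is a counterexample of least size. We may assume that $A$ spans $\mathbb R^n$. By Lemma 7(c), $r\ge3$. All proper subsets of $A$ are $d$-tame, so Lemma 7(b) gives
$$I_d(A\setminus\{b\})=I_d(A)\qquad\text{for every }b\in A.\tag{4}$$

*Step 1: $r=3$ and $k=2d+2$.* In this step and the next, tensor products are over $\mathbb R$. By (4), each tensor $a^{\otimes d}$, $a\in A$, lies in the span of the others.

Split this family repeatedly for as long as possible. We obtain a partition $A=A_1\sqcup\dots\sqcup A_l$ such that no family $\{a^{\otimes d}:a\in A_j\}$ splits, and the sum of their spans is direct. By directness, each $a^{\otimes d}$ lies in the span of the other tensors in its own part. So each of these families is linearly dependent. In particular, $A_j$ has size $k_j\ge2$ and rank $r_j\ge2$.

Fact B now gives $k_j-1\ge1+d(r_j-1)$. Therefore
$$\nu(A_j)\ge(d-1)(r_j-1)+1\ge d .$$
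Since $\nu(A)\le2d-1$, we have $l=1$. Then
$$(d-1)(r-1)+1\le k-r\le2(d-1)+1 .$$
As $r\ge3$, this forces $r=3$ and $k=2d+2$.

*Step 2: $A$ lies on a conic.* Let $h=\dim\operatorname{span}\{a\otimes a:a\in A\}$. If $d=2$, then $h\le k-1=5$.

If $d\ge3$, apply Fact B to $a^{\otimes d}=(a\otimes a)\otimes a\otimes\dots\otimes a$, viewed as a product of $d-1$ factors. This gives
$$2d+1=k-1\ge h+2(d-2),$$
so again $h\le5$. As $\dim S_2=6$, some nonzero quadratic form $q_0$ vanishes on $A$.

*Step 3: $q_0$ is nondegenerate.* Since $q_0$ has a nontrivial real zero, a linear change of coordinates makes it a multiple of $q$. The conic $q=0$ consists of the projective points $\gamma_3(t)$ and one point with parameter $t=\infty$. Möbius changes of $t$ are induced by linear maps, so we can arrange that $A$ avoids this last point. After rescaling, $A\subset\gamma_3(\mathbb R)$.

By (2) and Lemma 8 with $m=1$,
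$$I_d(A)=qS_{d-2}\subseteq J_d(A).$$
This is a contradiction.

*Step 4: $q_0$ is degenerate.* Its zeros span $\mathbb R^3$, so it is not semidefinite. Hence $q_0=\ell_1\ell_2$ with independent real linear forms $\ell_1,\ell_2$.

The set $B=\{a\in A:\ell_2(a)\ne0\}$ is nonempty and lies in the plane $\ell_1=0$. Suppose $|B|\le d$, and fix $b\in B$. Choose $d-1$ linear forms, each nonzero at $b$, whose product vanishes on $B\setminus\{b\}$. Multiplying this product by $\ell_2$ gives a form that contradicts (4).

So $|B|\ge d+1$. Every form in $I_d(A)$ therefore vanishes on the plane $\ell_1=0$ and is divisible by $\ell_1$. By symmetry it is also divisible by $\ell_2$. Lemma 7(a) gives
$$I_d(A)=\ell_1\ell_2S_{d-2}\subseteq J_d(A),$$
again a contradiction. ∎

**Proof of Theorem 1(a) and (b).** Take any representation (1). Then $P\in\mathcal R(A)$. Each homogeneous component $P_d$ is a linear combination of dilates of $P$, so $P_d\in\mathcal R(A)$.

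If $d=0$ or $A$ is $d$-tame, then $P_d$ is a sum of ridge polynomials with directions in $A$, and it can be absorbed into the $g_a$. By Lemma 7(a) and Proposition 9, only components with
$$2\le d\le(k-r)/2$$
can remain. There are no such $d$ if $k\le r+3$. If $r\le2$, nothing remains, by Lemma 7(c). ∎

Together with Proposition 6, this proof gives an exact criterion. *The Buhmann–Pinkus question has a positive answer for $A$ if and only if $J_d(A)=I_d(A)$ for all $2\le d\le(k-r)/2$.*

**Proof of Theorem 2.** It suffices to show that $A$ is $d$-tame for $2\le d\le k$.

(a) Let $\mathbb Q(\theta)\subset\mathbb R$ be a number field containing all coordinates of the directions. Let $\chi$ be the minimal polynomial of $\theta$, and let $\iota_j:\mathbb R\to\Lambda_d$ be the inclusion of the $j$th factor. We use a multiple of the standard separability idempotent:
$$c=\prod_{j=2}^dD(\iota_1\theta,\iota_j\theta),\qquad D(X,Y)=\frac{\chi(X)-\chi(Y)}{X-Y}\in\mathbb Q[X,Y].$$
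We have $\mu(c)=\chi'(\theta)^{d-1}\ne0$ and $c\,(\iota_j\theta-\iota_1\theta)=0$. Hence $c\,\iota_j(y)=c\,\iota_1(y)$ for all $y\in\mathbb Q(\theta)$ and all $j$.

Given $p=\sum p_{i_1\dots i_d}\,\xi_{i_1}\cdots\xi_{i_d}\in I_d(A)$, put
$$T=c\sum\iota_1(p_{i_1\dots i_d})\,(e_{i_1}\otimes\dots\otimes e_{i_d}).$$
Then $E_aT=c\,\iota_1(p(a))=0$ for $a\in A$, and $\sigma(T)=\mu(c)p$. So $p\in J_d(A)$.

(b) The $d$th powers of linear forms span $H_d$. Hence some minor of order $\min(k,\dim H_d)$ of the coefficient matrix of $\big((a\cdot x)^d\big)_{a\in A}$ is a nonzero polynomial in the directions. Wherever this minor is nonzero, Lemma 7(c) applies. Take the product of these minors over $2\le d\le k$. ∎

## 5. The construction

In this section, $t_1,\dots,t_k\in\mathbb R$ are algebraically independent over $\mathbb Q$. The following lifting lemma is standard.

**Lemma 10.** *For any $v_1,\dots,v_k\in\mathbb R$, there is a ring homomorphism $\varphi:\mathbb R\to\mathbb R[[\varepsilon]]$ such that $\varphi(y)\equiv y\pmod\varepsilon$ for all $y$, and $\varphi(t_i)=t_i+v_i\varepsilon$ for all $i$.*

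*Proof.* Extend $\{t_i\}$ to a transcendence basis $\mathcal T$ of $\mathbb R$ over $\mathbb Q$. Define $\varphi$ on $\mathbb Q[\mathcal T]$ by the prescribed values at the $t_i$, fixing the other basis elements. Nonzero elements are sent to series with nonzero constant term, which are units. So $\varphi$ extends to $\mathbb Q(\mathcal T)$.

By Zorn's lemma, there is a maximal extension to a subfield $\mathbb K\subseteq\mathbb R$ that satisfies the congruence. Let $y\in\mathbb R$ have minimal polynomial $\chi$ over $\mathbb K$. Applying $\varphi$ to the coefficients of $\chi$ gives a polynomial congruent to $\chi$ modulo $\varepsilon$. Since $y$ is a simple root of $\chi$, Hensel's lemma gives a root $Y\in\mathbb R[[\varepsilon]]$ of this polynomial with $Y\equiv y$. The assignment $y\mapsto Y$ extends $\varphi$ to $\mathbb K(y)$ and preserves the congruence. Hence $\mathbb K=\mathbb R$. ∎

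**Proposition 11.** *Let $n\ge2$ and $A=\{\gamma_n(t_1),\dots,\gamma_n(t_k)\}$. Suppose $0\le j\le d$ and*
$$k\ge(n-1)(d+j)+1 .$$
*Then for every $Q\in H_j$ and every real $\alpha\notin\{t_1,\dots,t_k\}$,*
$$(\gamma_n(\alpha)\cdot x)^{d-j}\,Q(x)\in\mathcal R(A).$$

*Proof.* Write $\gamma=\gamma_n$. The linear forms $\gamma(\beta)\cdot x$, $\beta\in\mathbb R$, span $H_1$. So we may assume $Q(x)=\prod_{l=1}^j\gamma(\beta_l)\cdot x$. By Lemma 10, choose homomorphisms $\varphi_1,\dots,\varphi_j$ with
$$\varphi_l(t_i)=t_i+\frac{\beta_l-\alpha}{t_i-\alpha}\,\varepsilon .$$

Fix $x\in\mathbb R^n$. Define polynomials in $t$ with coefficients in $\mathbb R[[\varepsilon]]$ by
$$G_l(t)=\sum_{m=0}^{n-1}\varphi_l(x_m)\,\big(t(t-\alpha)+(\beta_l-\alpha)\varepsilon\big)^m\,(t-\alpha)^{n-1-m}.$$
Each has degree at most $2(n-1)$. Because $\varphi_l$ is a ring homomorphism,
$$G_l(t_i)=(t_i-\alpha)^{n-1}\sum_m\varphi_l(x_m)\varphi_l(t_i)^m=(t_i-\alpha)^{n-1}\varphi_l\big(\gamma(t_i)\cdot x\big).\tag{5}$$
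On the other hand,
$$G_l(\alpha+\varepsilon)=\varepsilon^{n-1}\sum_m\varphi_l(x_m)(\beta_l+\varepsilon)^m=\varepsilon^{n-1}\big(\gamma(\beta_l)\cdot x+O(\varepsilon)\big).\tag{6}$$

The polynomial
$$G(t)=(\gamma(t)\cdot x)^{d-j}\prod_{l=1}^jG_l(t)$$
has degree at most $(n-1)(d+j)\le k-1$. Let $L_1,\dots,L_k\in\mathbb R[t]$ be the Lagrange basis polynomials for the nodes $t_i$. The identity $G(t)=\sum_iL_i(t)G(t_i)$ holds coefficientwise in $\varepsilon$. Substituting $t=\alpha+\varepsilon$ gives
$$G(\alpha+\varepsilon)=\sum_{i=1}^kL_i(\alpha+\varepsilon)\,G(t_i).$$

Now take the coefficient of $\varepsilon^{(n-1)j}$, denoted by $[\varepsilon^{(n-1)j}]$. By (6), the left side gives $(\gamma(\alpha)\cdot x)^{d-j}Q(x)$. By (5), the right side gives $\sum_if_i(\gamma(t_i)\cdot x)$, where
$$f_i(y)=(t_i-\alpha)^{(n-1)j}\,y^{d-j}\,[\varepsilon^{(n-1)j}]\Big(L_i(\alpha+\varepsilon)\prod_{l=1}^j\varphi_l(y)\Big).$$
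The functions $f_i:\mathbb R\to\mathbb R$ do not depend on $x$, which proves the claim. ∎

**Proof of Theorem 1(c).** Put $d=\lfloor(k-r)/2\rfloor\ge2$. In the first three coordinates of $\mathbb R^n$, take $k-r+3\ge2d+3$ directions $\gamma_3(t_i)$ with algebraically independent $t_i$. Add the $r-3$ coordinate vectors $e_3,\dots,e_{r-1}$. The resulting set $A$ has size $k$ and rank $r$.

Proposition 11 in three variables, with $j=1$ and $\alpha=0$, gives
$$f(x)=x_0^{d-1}x_2\in\mathcal R(A).$$

Every $a\in A$ satisfies $q(a)=0$. Thus $\Box\,[g(a\cdot x)]=0$ for smooth $g$. By locally uniform approximation, the same holds in the sense of distributions for continuous $g$. So in any representation (1),
$$\Box P=\Box f=(d-1)x_0^{d-2}.$$
This forces $\deg P\ge d$. ∎

## 6. Proofs of Theorems 3 and 4 and Corollary 5

**Proof of Theorem 3.** If $m\le0$, then $k\le2d$, and Proposition 9 applies.

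Let $m\ge1$, so that $2d+2m-1\le k\le2d+2m$. The annihilator of $q^mS_{d-2m}$ in $H_d$ is the kernel of $\Box^m$. By Proposition 6, it therefore suffices to prove
$$J_d(A)=q^mS_{d-2m}.$$
The inclusion $\supseteq$ is Lemma 8 if $d\ge2m$, and is trivial otherwise.

Conversely, let $0\ne p\in J_d(A)$, and put $j=\min(m-1,d)$. Then $k\ge2(d+j)+1$. By Propositions 6 and 11,
$$0=\big\langle p,\ (\gamma_3(\alpha)\cdot x)^{d-j}Q\big\rangle=(d-j)!\,\big(Q(\partial)p\big)(\gamma_3(\alpha))$$
for all $Q\in H_j$ and all but finitely many $\alpha$. So all partial derivatives of $p$ of order $j$ vanish on $\gamma_3(\mathbb R)$. As $p\ne0$, this excludes $j=d$, and so $j=m-1<d$. By Euler's identity, all derivatives of lower order vanish on $\gamma_3(\mathbb R)$ as well.

Write $p=q^lp_1$ with $q\nmid p_1$. Then
$$\partial_{\xi_2}^{\,l}p\equiv l!\,\xi_0^l\,p_1\pmod q .$$
If $l\le m-1$, it follows that $p_1$ vanishes on $\gamma_3(\mathbb R)$, contrary to (2). Hence $q^m\mid p$. ∎

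**Proof of Theorem 4.**

*General upper bound.* Take $(n-1)(2d-1)+1$ directions as in Proposition 11. Let $1\le d'\le d$, and apply that proposition in degree $d'$ with $j=d'-1$. The products $(\gamma_n(\alpha)\cdot x)Q(x)$ with $Q\in H_{d'-1}$ and $\alpha\notin\{t_i\}$ span $H_{d'}$. So $H_{d'}\subseteq\mathcal R(A)$. Constants also lie in $\mathcal R(A)$.

*General lower bound.* If $k\le(n-1)d$, then $A$ is covered by $d$ hyperplanes through the origin. By Lemma 7(a), the product of their equations is a nonzero element of $J_d(A)$. Hence $W_d(A)\ne H_d$.

*Proof that $N(3,d)\le3d$.* If $d$ is odd, use Theorem 3 with $k=3d$. In every degree $d'\le d$, the exponent $m$ satisfies $2m\ge d+1>d'$. So the condition $\Box^mP=0$ is automatic.

If $d$ is even, use Theorem 3 with $k=3d-1$. The condition is automatic in degrees below $d$. In degree $d$, it defines the hyperplane $\Box^{d/2}P=0$ of $H_d$. Add the direction $e_1$. Since $\Box^{d/2}x_1^d\ne0$, the resulting $3d$ directions represent all of $H_d$.

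*Proof that $N(3,d)\ge3d$.* We show by induction on $d$ that $J_d(A)\ne0$ for every direction set $A\subset\mathbb R^3$ with $|A|\le3d-1$. We may assume $|A|=3d-1$.

Let $d\le3$. Then either $r\le2$, or $k-r=3d-4\le2d-1$. In both cases $J_d(A)=I_d(A)$. This space is nonzero because $3d-1<\binom{d+2}2$.

Let $d\ge4$. We claim that there are $l\in\{1,2,3\}$ and $B\subset A$ with $|B|=3l$ and $J_l(B)\ne0$.

- If three directions of $A$ are linearly dependent, take these three and $l=1$.
- Otherwise, if a nonzero quadratic form vanishes at six directions, take these six and $l=2$. Proposition 9 gives $J_2(B)=I_2(B)\ne0$.
- Otherwise, take any nine directions and $l=3$. For $b\in B$, choose a nonzero linear form vanishing at two of the other directions of $B$, and a nonzero quadratic form vanishing at the remaining five. Neither vanishes at $b$, so their product vanishes on $B\setminus\{b\}$ but not at $b$. The nine cubes $(b\cdot x)^3$ are therefore independent. By Lemma 7(c), $J_3(B)=I_3(B)$, which is nonzero since $\dim S_3=10$.

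This proves the claim. The set $A\setminus B$ has $3(d-l)-1$ elements. By induction and Lemma 7(a),
$$0\ne J_l(B)\,J_{d-l}(A\setminus B)\subseteq J_d(A).$$
So $W_d(A)\ne H_d$ whenever $|A|\le3d-1$. ∎

**Proof of Corollary 5.** The case $n=1$ is trivial. For $n\ge2$, the first claim follows from $N(n,n)\le(n-1)(2n-1)+1<2n^2$.

For the second claim we use Sylvester's classical partial derivative bound. Suppose $P=x_0\cdots x_{n-1}$ is a sum of $l$ continuous ridge functions. Merge parallel directions to obtain a direction set $B$ with $|B|\le l$. By Proposition 6(b), $P\in V_n(B)$.

Put $j=\lfloor n/2\rfloor$. The partial derivatives of $P$ of order $j$ lie in $V_{n-j}(B)$, which has dimension at most $l$. They include all $\binom nj$ squarefree monomials of degree $n-j$. Hence $l\ge\binom nj$. ∎

For $n\ge4$ and $d\ge2$, Theorem 4 determines $N(n,d)$ only within a factor of two. We leave its exact value open.
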